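\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Hol}{1/p\text{-H\"{o}lder}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1 Step:}}}

\begin{document}

\title{Euler Estimates for Rough Differential Equations\\ by Comparison of Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Euler estimates of Friz and Victoir for rough
differential equations, for every roughness and every order. The driving
signal is multiplied by a scalar, and two Euler steps are matched with one by
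uniqueness of the Taylor polynomial in that scalar. This replaces the
geodesics, Lie series and shuffle identities of earlier proofs. The constants
obtained are polynomial in the norm of the rough path, and existence and
uniqueness of the solution follow from the same estimate.
\end{abstract}

\section*{Introduction}

Let $y$ solve the controlled equation
\begin{equation*}
dy=V_{1}(y)\,dx^{1}+\dots+V_{d}(y)\,dx^{d}
\end{equation*}
on $[0,1]$. For Lipschitz $x$, the error of the step-$N$ Euler approximation is
easily bounded in terms of the length of $x$. To reach rough signals one needs
a bound which involves only the $1/p$-H\"{o}lder size of the iterated
integrals of $x$. Davie \cite{Da} found such bounds for $N=1,2$. Friz and
Victoir \cite[Theorem 19]{FV08} obtained them for all $N$, with constants
$\exp(O((\ln M)^{2}))$ for a rough path of norm $M$, and improved the
constants to polynomials in \cite[Chapter 10]{FV10}. We reprove their theorem,
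with the polynomial constants, as Theorem \ref{main} below.

Davie's method is to halve the time interval. The difficulty for general $N$
is to show that the approximations over the two halves compose to the
approximation over the whole, up to a uniformly small error. In
\cite{FV08,FV10} the signal is replaced on each interval by a short path with
the same step-$N$ signature, which requires Chow's theorem and the equivalence
of homogeneous norms on the free nilpotent group. Bailleul \cite{Ba},
Boutaib, Gyurk\'{o}, Lyons and Yang \cite{BGLY} and Lejay \cite{Le} use instead
an ODE built from the Lie series of the signature. Proofs by controlled paths
or by direct expansion rest on identities for shuffles \cite{BG} or trees
\cite{Gu10}; see \cite{ABZ} for recent a priori bounds of this kind. For
transport equations there is also a method based on smoothing operators in a
scale of function spaces \cite{BaG,NV}. Several of these works cover more
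general equations than we do.

Our observation is that the composition of two Euler steps need not be
computed. Drive the equation by $\lambda x$. Halving shows that the solution
equals \emph{some} polynomial in $\lambda$ of degree at most $N$, up to an
error $O(\lambda^{N+1})$ with a good constant. The classical estimate shows
that it equals the \emph{Euler} polynomial, up to an error $O(\lambda^{N+1})$
with a bad constant. The two polynomials must then be the same, so the good
constant applies to the Euler polynomial. This argument, given in Section
\ref{secDavie}, uses only the flow property of ODEs and Taylor's formula in
one variable. Not even Chen's relation enters it.

The halving and absorption scheme is Davie's, and we use it in the form familiar
from the sewing lemma \cite{Gu04,Ba}. Expansion in a parameter multiplying the
signal is classical \cite{Az}, as is the matching of powers of the step size in
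the theory of Butcher series \cite[Chapter III]{HLW}. What we have not found in
earlier work is the use of this matching inside Davie's argument, in place of a
composition formula. The passage to rough signals is standard and follows
\cite{FV08,FV10}; we give it in full. The one result of rough path theory on
which our estimates rely is Lyons' extension theorem, which is already needed
to state them.

\begin{notation}
Throughout, $p\geq1$ has integer part $[p]$, $N\geq1$ is an integer, and
$\theta=(N+1)/p$. A function is in $\Lip^{k}$ if it and its derivatives of
order at most $k-1$ are bounded and Lipschitz. We fix vector fields
$V_{1},\dots,V_{d}\in\Lip^{N}(\R^{e})$. Constants are indexed by the statement
in which they occur, and $C$ may change from line to line. Unless otherwise
stated they depend only on $d,e,p,N$ and the $\Lip^{N}$ norm of the vector
fields.
\end{notation}

\section{Preliminaries I: Euler Maps}

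An element $\mathbf{g}$ of the truncated tensor algebra
$T^{(N)}=\bigoplus_{k=0}^{N}(\R^{d})^{\otimes k}$ has coordinates
$\mathbf{g}^{w}$, indexed by words $w=i_{1}\cdots i_{k}$ in the letters
$1,\dots,d$ of length $|w|=k\leq N$. Its dilation $\delta_{\lambda}\mathbf{g}$
has coordinates $\lambda^{|w|}\mathbf{g}^{w}$. The signature of a Lipschitz
path $x:[0,1]\to\R^{d}$ is given by
\begin{equation*}
S_{N}(x)_{s,t}^{w}=\int_{s<r_{1}<\dots<r_{k}<t}dx_{r_{1}}^{i_{1}}\cdots dx_{r_{k}}^{i_{k}},
\end{equation*}
so that $S_{N}(\lambda x)=\delta_{\lambda}S_{N}(x)$. We write $\pi(s,a;x)$ for
the solution of $dy=\sum_{i}V_{i}(y)\,dx^{i}$ with $y_{s}=a$, and
$y_{s,t}=y_{t}-y_{s}$.

Put $f_{i}=V_{i}$ and $f_{iw}=Df_{w}\,V_{i}$. Thus $f_{w}$ is the differential
operator $V_{i_{1}}\cdots V_{i_{k}}$ applied to the identity map, and
\begin{equation}
f_{w}\in\Lip^{N+1-|w|}\qquad\text{for }1\leq|w|\leq N.  \label{reg}
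\end{equation}

\begin{definition}
The step-$N$ Euler increment and the Euler map of $\mathbf{g}\in T^{(N)}$ are
\begin{equation*}
I[a,N,\mathbf{g}]=\sum_{1\leq|w|\leq N}f_{w}(a)\,\mathbf{g}^{w},\qquad
E_{\mathbf{g}}(a)=a+I[a,N,\mathbf{g}].
\end{equation*}
\end{definition}

\begin{lemma}[Classical estimate]
\label{crude}If $x$ is Lipschitz and has length $\ell$ on $[s,t]$, then for
every $a\in\R^{e}$
\begin{equation*}
\bigl|\pi(s,a;x)_{t}-E_{S_{N}(x)_{s,t}}(a)\bigr|\leq C_{\ref{crude}}\,\ell^{N+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $y=\pi(s,a;x)$. For $|w|<N$ the chain rule gives
$df_{w}(y)=\sum_{i}f_{iw}(y)\,dx^{i}$. Substituting this repeatedly into the
equation, we find that the difference to be estimated is
\begin{equation*}
\sum_{w=i_{1}\cdots i_{N}}\int_{s<r_{1}<\dots<r_{N}<t}
\bigl(f_{w}(y_{r_{1}})-f_{w}(a)\bigr)\,dx_{r_{1}}^{i_{1}}\cdots dx_{r_{N}}^{i_{N}}.
\end{equation*}
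The integrands are at most $C\ell$, since $f_{w}$ is Lipschitz and the $V_{i}$
are bounded.
\end{proof}

\section{Preliminaries II: H\"{o}lder Rough Paths}

Let $G^{m}(\R^{d})\subset T^{(m)}$ be the step-$m$ free nilpotent group. The
Carnot--Carath\'{e}odory norm $\|\mathbf{g}\|$ is the infimum of the lengths of
Lipschitz paths with step-$m$ signature $\mathbf{g}$. It is immediate that
$|\mathbf{g}^{w}|\leq\|\mathbf{g}\|^{|w|}$. Concatenating paths multiplies
their signatures (Chen's relation), so
$\|\mathbf{g}\otimes\mathbf{h}\|\leq\|\mathbf{g}\|+\|\mathbf{h}\|$. A
\emph{weak geometric $p$-rough path} is a path
$\mathbf{x}:[0,1]\to G^{[p]}(\R^{d})$ whose increments
$\mathbf{x}_{s,t}=\mathbf{x}_{s}^{-1}\otimes\mathbf{x}_{t}$ satisfy
\begin{equation*}
\|\mathbf{x}\|_{\Hol}=\sup_{s<t}\frac{\|\mathbf{x}_{s,t}\|}{(t-s)^{1/p}}<\infty.
\end{equation*}
In this section $\mathbf{x}$ is such a path, $M>0$ is a bound for its norm, and
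$N\geq[p]$.

\begin{theorem}[Lyons, {\cite[Theorem 2.2.1]{Ly}}]
\label{ext}There is exactly one family $\mathbf{z}_{s,t}\in T^{(N)}$,
$0\leq s\leq t\leq1$, which agrees with $\mathbf{x}_{s,t}$ up to level $[p]$,
satisfies $\mathbf{z}_{s,u}=\mathbf{z}_{s,t}\otimes\mathbf{z}_{t,u}$, and has
$\mathbf{z}_{s,t}^{w}=O((t-s)^{|w|/p})$. It is denoted by $S_{N}(\mathbf{x})$,
and
\begin{equation*}
|S_{N}(\mathbf{x})_{s,t}^{w}|\leq\bigl(C_{\ref{ext}}M(t-s)^{1/p}\bigr)^{|w|},
\qquad1\leq|w|\leq N.
\end{equation*}
\end{theorem}

By uniqueness, $S_{N}(S_{[p]}(x))=S_{N}(x)$ when $x$ is Lipschitz. We call a
sequence of Lipschitz paths $x^{n}$ an \emph{approximating sequence} for
$\mathbf{x}$ if $S_{[p]}(x^{n})_{0,t}\to\mathbf{x}_{0,t}$ uniformly in $t$ and
$\sup_{n}\|S_{[p]}(x^{n})\|_{\Hol}<\infty$. The next lemma is known
\cite{FV06}. It needs only the definition of the norm, and no minimizing paths.

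\begin{lemma}
\label{approx}There is an approximating sequence with
$\|S_{[p]}(x^{n})\|_{\Hol}\leq5M$. Along any approximating sequence,
$S_{N}(x^{n})_{s,t}\to S_{N}(\mathbf{x})_{s,t}$ for all $s\leq t$.
\end{lemma}

\begin{proof}
On each cell $[k/n,(k+1)/n]$ let $x^{n}$ run at constant speed along a path of
length at most $2Mn^{-1/p}$ with signature $\mathbf{x}_{k/n,(k+1)/n}$. Then
$S_{[p]}(x^{n})_{s,t}=\mathbf{x}_{s,t}$ if $s,t$ are grid points, and
$\|S_{[p]}(x^{n})_{s,t}\|\leq2M(t-s)^{1/p}$ if $s,t$ lie in one cell. Cutting
any other interval at its first and last grid points gives the bound $5M$.
Equicontinuity and agreement on the grid give uniform convergence.

For any approximating sequence, the paths $S_{N}(x^{n})_{0,\cdot}$ are
uniformly bounded and equicontinuous by Theorem \ref{ext}. The increments of
every limit point have the three properties which characterize
$S_{N}(\mathbf{x})$.
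\end{proof}

\section{Davie Estimates of Any Order}
\label{secDavie}

We first note that two successive Euler steps have a Taylor expansion in the
dilation parameter. The tensors here are arbitrary, and the coefficients of the
expansion will never be needed.

\begin{lemma}
\label{two}Let $a\in\R^{e}$, $\rho>0$, and let
$\mathbf{g},\mathbf{h}\in T^{(N)}$ satisfy
$|\mathbf{g}^{w}|,|\mathbf{h}^{w}|\leq\rho^{|w|}$ for $1\leq|w|\leq N$. There
is an $\R^{e}$-valued polynomial $P$ of degree at most $N$ such that, for
$0\leq\lambda\leq1/\rho$,
\begin{equation*}
\bigl|E_{\delta_{\lambda}\mathbf{h}}\bigl(E_{\delta_{\lambda}\mathbf{g}}(a)\bigr)-P(\lambda)\bigr|
\leq C_{\ref{two}}(\lambda\rho)^{N+1}.
\end{equation*}
For the same $\lambda$, the map $E_{\delta_{\lambda}\mathbf{h}}$ has Lipschitz
constant at most $1+C_{\ref{two}}\lambda\rho$.
\end{lemma}

\begin{proof}
By rescaling $\lambda$ we may take $\rho=1$. The last claim holds because each
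$f_{w}$ is Lipschitz. Next, $b(\lambda)=E_{\delta_{\lambda}\mathbf{g}}(a)$ is a
polynomial of degree at most $N$ whose nonconstant coefficients are bounded by
$C$, and
\begin{equation*}
E_{\delta_{\lambda}\mathbf{h}}(b(\lambda))=b(\lambda)+\sum_{1\leq|w|\leq N}
\lambda^{|w|}\,\mathbf{h}^{w}f_{w}(b(\lambda)).
\end{equation*}
By (\ref{reg}), the derivative of order $N-|w|$ of $f_{w}\circ b$ is
$C$-Lipschitz on $[0,1]$. Replacing $f_{w}\circ b$ by its Taylor polynomial of
degree $N-|w|$ at $0$ therefore changes the corresponding summand by at most
$C\lambda^{|w|}\lambda^{N+1-|w|}$. These replacements produce $P$.
\end{proof}

\medskip
The following lemma is the heart of the proof.

\begin{lemma}[Davie estimate]
\label{davie}Assume $N>p-1$. Let $M>0$, put $\rho_{s,t}=M(t-s)^{1/p}$, and let
$x$ be a Lipschitz path with
\begin{equation*}
|S_{N}(x)_{s,t}^{w}|\leq\rho_{s,t}^{|w|}\qquad
\text{for }1\leq|w|\leq N\text{ and }0\leq s<t\leq1.
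\end{equation*}
Then, for all $a\in\R^{e}$ and $s<t$,
\begin{align}
\bigl|\pi(s,a;x)_{t}-a\bigr|&\leq C_{\ref{davie}}\max(\rho_{s,t},\rho_{s,t}^{p}),\label{hol}\\
\bigl|\pi(s,a;x)_{t}-E_{S_{N}(x)_{s,t}}(a)\bigr|&\leq C_{\ref{davie}}\,\rho_{s,t}^{N+1}.\label{eul}
\end{align}
The constant does not depend on $M$, on $a$, or on the Lipschitz norm of $x$.
\end{lemma}

\begin{proof}
For $\lambda>0$ write $\phi_{s,t}^{\lambda}(a)=\pi(s,a;\lambda x)_{t}$ and
$E_{s,t}^{\lambda}=E_{\delta_{\lambda}S_{N}(x)_{s,t}}$. Since $\theta>1$, we can
fix $r_{0}\in(0,1]$ with
\begin{equation*}
q:=2^{-\theta}(2+C_{\ref{two}}r_{0})<1.
\end{equation*}
Let $A$ be the least constant such that, for all $a$ and all $s<t$,
\begin{equation}
|\phi_{s,t}^{\lambda}(a)-E_{s,t}^{\lambda}(a)|\leq A\,(\lambda\rho_{s,t})^{N+1}
\qquad\text{whenever }0<\lambda\rho_{s,t}\leq r_{0}.  \label{defA}
\end{equation}
If $L$ is the Lipschitz constant of $x$, then $\lambda x$ has length at most
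$\lambda L(t-s)^{1/p}$ on $[s,t]$. So Lemma \ref{crude} gives
$A\leq C_{\ref{crude}}(L/M)^{N+1}$, of which we retain only that $A<\infty$.

\step{First} \emph{Halving.} Fix $a$ and $s<u$. Put $t=(s+u)/2$ and
$\rho=\rho_{s,u}$, and let $0<\lambda\leq r_{0}/\rho$. With
$b=\phi_{s,t}^{\lambda}(a)$ we have
$\phi_{s,u}^{\lambda}(a)=\phi_{t,u}^{\lambda}(b)$. Applying (\ref{defA}) on
both halves, and the Lipschitz bound of Lemma \ref{two}, we get
\begin{align*}
\bigl|\phi_{s,u}^{\lambda}(a)-E_{t,u}^{\lambda}(E_{s,t}^{\lambda}(a))\bigr|
&\leq\bigl|\phi_{t,u}^{\lambda}(b)-E_{t,u}^{\lambda}(b)\bigr|
+(1+C_{\ref{two}}r_{0})\bigl|b-E_{s,t}^{\lambda}(a)\bigr|\\
&\leq qA\,(\lambda\rho)^{N+1}.
\end{align*}
Lemma \ref{two} now provides a polynomial $P$ of degree at most $N$ with
\begin{equation}
|\phi_{s,u}^{\lambda}(a)-P(\lambda)|\leq(qA+C_{\ref{two}})(\lambda\rho)^{N+1}
\qquad\text{for all }0<\lambda\leq r_{0}/\rho.  \label{someP}
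\end{equation}

\step{Second} \emph{Comparison of coefficients.} The function
$\lambda\mapsto P(\lambda)-E_{s,u}^{\lambda}(a)$ is a polynomial of degree at
most $N$. By (\ref{defA}) and (\ref{someP}) it is $O(\lambda^{N+1})$ as
$\lambda\downarrow0$, so it vanishes identically. Hence (\ref{someP}) says that
(\ref{defA}) holds with $qA+C_{\ref{two}}$ in place of $A$. By minimality
$A\leq qA+C_{\ref{two}}$, that is,
\begin{equation*}
A\leq C_{\ref{two}}/(1-q).
\end{equation*}

\step{Third} \emph{Conclusion.} Take $\lambda=1$ and $\rho=\rho_{s,t}$. Directly
from the definition, $|E_{s,t}^{1}(a)-a|\leq C\max(\rho,\rho^{N})$. If
$\rho\leq r_{0}$, then (\ref{eul}) is (\ref{defA}), and (\ref{hol}) follows. If
$\rho>r_{0}$, cut $[s,t]$ into
$\lceil(\rho/r_{0})^{p}\rceil\leq2(\rho/r_{0})^{p}$ equal pieces. The previous
case applies to each piece, so $|\phi_{s,t}^{1}(a)-a|\leq C\rho^{p}$. This is
(\ref{hol}). It also gives (\ref{eul}), because $\rho$, $\rho^{p}$ and
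$\rho^{N}$ are all at most $C\rho^{N+1}$ when $\rho>r_{0}$.
\end{proof}

\begin{remark}
The geodesic approximation estimate of \cite[Lemma 16]{FV08} is a consequence.
Let $\gamma$ be a Lipschitz path on $[s,t]$ with the same step-$N$ signature as
$x$ and with length at most $K\rho_{s,t}$. The two paths have the same Euler
map, so (\ref{eul}) and Lemma \ref{crude} give
$|\pi(s,a;x)_{t}-\pi(s,a;\gamma)_{t}|\leq C(1+K^{N+1})\rho_{s,t}^{N+1}$.
\end{remark}

\section{Euler Estimates for Rough Signals}

Following \cite[Chapter 10]{FV10}, we call $y:[0,1]\to\R^{e}$ a \emph{pathlevel
solution} of the rough differential equation $dy=V(y)\,d\mathbf{x}$, started at
$y_{0}$, if it is the uniform limit of $\pi(0,y_{0};x^{n})$ for some
approximating sequence $x^{n}$. Lyons' universal limit theorem \cite{Ly,LQ}
says that, for vector fields in $\Lip^{N}$ with $N>p$, the path level of his
solution is such a limit. Thus the path $y$ below is the one considered in
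\cite{FV08}. This identification is our only use of that theorem.

\begin{theorem}
\label{main}Let $N\geq[p]+1$, $V_{1},\dots,V_{d}\in\Lip^{N}(\R^{e})$,
$y_{0}\in\R^{e}$ and $M>0$. Let $\mathbf{x}$ be a weak geometric $p$-rough path
with $\|\mathbf{x}\|_{\Hol}\leq M$. Then there is exactly one pathlevel
solution $y$ started at $y_{0}$, and for all $0\leq s<t\leq1$
\begin{align*}
\text{(a)}\quad&|y_{s,t}|\leq C_{\ref{main}}\max(M,M^{p})\,(t-s)^{1/p},\\
\text{(b)}\quad&\bigl|y_{s,t}-I[y_{s},N,S_{N}(\mathbf{x})_{s,t}]\bigr|
\leq C_{\ref{main}}\,M^{N+1}(t-s)^{\theta},\qquad\theta=\frac{N+1}{p}>1.
\end{align*}
Here $C_{\ref{main}}$ is independent of $M$ and $y_{0}$. In particular the
logarithms of the constants in (a) and (b) are $O(\ln M)$, and hence
$O((\ln M)^{2})$, as $M\to\infty$.
\end{theorem}

\begin{proof}
The first step gives a solution satisfying (a) and (b). The other two prove
uniqueness, and may be skipped by a reader who takes it from Lyons' theory, as
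is done in \cite{FV08}.

\step{First} \emph{Existence and estimates.} Take the sequence $x^{n}$
constructed in Lemma \ref{approx}. By Theorem \ref{ext}, Lemma \ref{davie}
applies to each $x^{n}$ with $5C_{\ref{ext}}M$ in place of $M$. Hence
$y^{n}=\pi(0,y_{0};x^{n})$ satisfies (a) and (b), with $S_{N}(x^{n})$ in place
of $S_{N}(\mathbf{x})$ and a constant independent of $n$. By Arzel\`{a}--Ascoli
a subsequence converges uniformly to a pathlevel solution $y$. Since $I$ is
continuous and $S_{N}(x^{n})_{s,t}\to S_{N}(\mathbf{x})_{s,t}$, both
inequalities pass to the limit.

\step{Second} \emph{The approximating flows are uniformly Lipschitz.} Now let
$x^{n}$ be any approximating sequence, and put
$\phi_{s,t}^{n}(a)=\pi(s,a;x^{n})_{t}$. As $N\geq2$, these maps are $C^{1}$,
and $t\mapsto(\phi_{s,t}^{n}(a),D\phi_{s,t}^{n}(a)v)$ solves the ODE driven by
$x^{n}$ along the vector fields
\begin{equation*}
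(b,z)\mapsto\bigl(V_{i}(b),\,DV_{i}(b)z\bigr).
\end{equation*}
Multiply the second component by a smooth compactly supported function of $z$
which equals $1$ for $|z|\leq2$. The new fields belong to
$\Lip^{N-1}(\R^{2e})$, and $N-1>p-1$, so Lemma \ref{davie} applies to them at
order $N-1$. By (\ref{hol}) there is $\tau>0$, independent of $n$, such that
every solution of the new equation moves by at most $1$ in time $\tau$. For
$|v|=1$ the cutoff is therefore inactive during that time, and
$|D\phi_{s,t}^{n}(a)|\leq2$ for $t-s\leq\tau$. By the flow property, every
$\phi_{s,t}^{n}$ has Lipschitz constant at most
$\Lambda=2^{\lceil1/\tau\rceil}$.

\step{Third} \emph{Uniqueness.} Let $y$ be the solution from the first step.
Fix $t\in(0,1]$ and $m\geq1$, and put $t_{k}=kt/m$. The usual telescoping sum
of the terms $\phi_{t_{k},t}^{n}(y_{t_{k}})$ gives
\begin{equation*}
|y_{t}-\phi_{0,t}^{n}(y_{0})|\leq\Lambda\sum_{k=0}^{m-1}
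\bigl|y_{t_{k+1}}-\phi_{t_{k},t_{k+1}}^{n}(y_{t_{k}})\bigr|.
\end{equation*}
By (b) and (\ref{eul}), the two points in each summand lie within
$Km^{-\theta}$ of the Euler steps from $y_{t_{k}}$ for $S_{N}(\mathbf{x})$ and
for $S_{N}(x^{n})$ respectively, with $K$ independent of $k,m,n$. The
difference of these Euler steps tends to $0$ as $n\to\infty$, by Lemma
\ref{approx}. Hence
\begin{equation*}
\limsup_{n\to\infty}|y_{t}-\phi_{0,t}^{n}(y_{0})|\leq2K\Lambda\,m^{1-\theta}.
\end{equation*}
Letting $m\to\infty$ shows that $\pi(0,y_{0};x^{n})_{t}\to y_{t}$ along every
approximating sequence. So $y$ is the only pathlevel solution.
\end{proof}

\end{document}
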